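\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbS}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Optimal Localisation of Random Field Expansions]{Optimal Localisation in Multilevel Expansions of Isotropic Gaussian Random Fields on Spheres}
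\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The best possible localisation of multilevel expansions with independent coefficients is studied for isotropic Gaussian random fields on $\bbS^n$. For Whittle--Mat\'ern and related fields of non-integer order, decay $\exp(-\omega(2^j\theta))$ on level $j$ at angular distance $\theta$ is shown to be attainable if and only if $\int_1^\infty(\omega(t)/t)^n\,dt/t<\infty$. This allows faster decay than band-limited needlets can have, but excludes exponential decay. For Whittle--Mat\'ern fields of integer order, the optimal $\omega(t)$ is $t^{n/(n-1)}$ up to a logarithmic factor. In addition, for power spectra of finite smoothness on $\bbS^2$, the localisation estimate of Bachmayr and Djurdjevac is strengthened to a form whose exponent is optimal among all expansions.
\end{abstract}

\maketitle

\section{Introduction}

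A centred isotropic Gaussian random field $u$ on the sphere $\bbS^n$, $n\ge2$, is determined by its power spectrum $(A_\ell)_{\ell\ge0}$, that is, by the variances of its coefficients with respect to the spherical harmonics of degree $\ell$. These coefficients are independent, but the harmonics are spread over the whole sphere. In the approximation of partial differential equations with lognormal coefficients \cite{BCDM} and in sampling, one would rather have a series
\begin{equation}\label{series}
 u=\sum_{j=0}^\infty\sum_{k=1}^{n_j}y_{jk}\psi_{jk},\qquad y_{jk}\sim\mathcal N(0,1)\ \text{i.i.d.},\qquad n_j\le C2^{nj},
\end{equation}
in which $\psi_{jk}$ is concentrated at distance $2^{-j}$ from a point $\xi_{jk}$. The model is the L\'evy--Ciesielski series of the Brownian bridge, whose terms have supports of length $2^{-j}$.

Such series were constructed for stationary fields on Euclidean domains in \cite{BCM}. On $\bbS^2$, Bachmayr and Djurdjevac \cite{BD} obtained them by applying the square root of the covariance operator to the needlets of \cite{NPW}. Write $\mathsf D$ for the forward difference in $\ell$ and $d$ for the geodesic distance. Their main theorem states that if $A_\ell\to0$ and
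\begin{equation}\label{diffcond}
 \abs{\mathsf D^r\sqrt{A_\ell}}\le C(1+\ell)^{-(1+\beta+r)}
\end{equation}
for some $\beta>0$ and an integer $r>2$, then
\begin{equation}\label{bdest}
 \abs{\psi_{jk}(s)}\le C2^{-\beta j}\bigl(1+2^jd(s,\xi_{jk})\bigr)^{-r}.
\end{equation}
The principal examples are the power laws and the Whittle--Mat\'ern spectra, which on $\bbS^n$ read
\begin{equation}\label{examples}
 A_\ell=(1+\ell)^{-2\alpha},\qquad A_\ell=\bigl(\kappa^2+\ell(\ell+n-1)\bigr)^{-\alpha},\qquad \alpha:=\beta+\frac n2,\quad\kappa>0 .
\end{equation}
They satisfy \eqref{diffcond} for every $r$. This leaves open for which functions $\omega$ one can achieve
\begin{equation}\label{loc}
 \abs{\psi_{jk}(s)}\le C2^{-\beta j}\exp\bigl(-\omega(2^jd(s,\xi_{jk}))\bigr),
\end{equation}
and in particular whether exponential decay is possible.

Two kinds of earlier results bear on this question. Ivanov, Petrushev and Xu \cite{IPX}, following \cite{DH}, constructed needlet frames of $L_2(\bbS^n)$ with $\omega(t)=ct/\log^{1+\varepsilon}(e+t)$. They also pointed out that polynomials of degree $\mathcal O(2^j)$ are subject to the restriction
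\begin{equation}\label{DC}
 \int_1^\infty\frac{\omega(t)}{t^2}\,dt<\infty .
\end{equation}
For kernels that are Green's functions of elliptic \emph{differential} operators, exponential decay is known for Lagrange functions \cite{HNW} and for multilevel Cholesky factors \cite{SSO}. In the second-order case, single-level functions with super-exponentially small localisation error were proposed in \cite{HP}, and the conjectured local rate is proved in \cite{HMP}. These functions do not give a series with independent coefficients.

As our main result, we show that for both spectra in \eqref{examples} with $\alpha\notin\N$, and for $\omega(t)/t$ non-increasing, an expansion \eqref{series} satisfying \eqref{loc} exists \emph{if and only if}
\begin{equation}\label{threshold}
 \int_1^\infty\Bigl(\frac{\omega(t)}{t}\Bigr)^{n}\,\frac{dt}{t}<\infty .
\end{equation}
For instance, $\omega(t)=t/\log^\gamma(e+t)$ with $0\le\gamma\le2$ is attainable on $\bbS^2$ precisely when $\gamma>\frac12$, whereas \eqref{DC} requires $\gamma>1$. Exponential decay is impossible, whatever the construction. Sufficiency of \eqref{threshold} holds for all $\beta>0$ and a class of analytic spectra (Theorem \ref{thm:upper}). Necessity holds whenever $\alpha\notin\N$ and $\ell^{2\alpha}A_\ell$ has a positive limit (Theorem \ref{thm:lower}).

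Whittle--Mat\'ern fields with $\alpha\in\N$ are Markov fields, and they behave differently. For these we attain \eqref{loc} as soon as $\int_1^\infty\omega(t)^{n-1}t^{-n-1}dt<\infty$, and we show that $\omega(t)=\mathcal O(t^{n/(n-1)})$ is necessary (Theorem \ref{thm:markov}). On $\bbS^2$, the optimal decay is thus Gaussian up to a logarithm in the exponent.

Finally, under the hypothesis \eqref{diffcond} itself and for every $r\ge1$, we replace \eqref{bdest} by the stronger estimate
\begin{equation}\label{l2est}
 \sum_{k=1}^{n_j}\bigl(1+2^jd(s,\xi_{jk})\bigr)^{2r}\abs{\psi_{jk}(s)}^2\le C4^{-\beta j},\qquad s\in\bbS^2,
\end{equation}
and show that in general no expansion satisfies it with a larger exponent (Theorem \ref{thm:finite}).

After fixing definitions in Section \ref{sec:prelim}, we prove sufficiency of \eqref{threshold} in Section \ref{sec:upper} and necessity in Section \ref{sec:lower}. Markov fields are treated in Section \ref{sec:markov} and spectra of finite smoothness in Section \ref{sec:finite}. Section \ref{sec:appl} contains two consequences.

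\begin{remark}
Two cases are not settled completely. For Markov fields, a logarithmic gap remains between the sufficient and the necessary condition. For other spectra with $\alpha\in\N$, such as the power law, we prove only the sufficiency of \eqref{threshold}. Note also that the functions of Sections \ref{sec:upper} and \ref{sec:markov}, unlike needlets, are not given in closed form.
\end{remark}

\section{Multilevel Expansions of Random Fields on $\bbS^n$}\label{sec:prelim}

Throughout, $\beta>0$ and $\alpha=\beta+n/2$. The letters $c,C$ denote positive constants, independent of levels, indices and points, whose values may change. The singular values of an operator $X$ are $\sigma_1(X)\ge\sigma_2(X)\ge\dots$.

Let $\{Y_{\ell m}\}$ be a real orthonormal basis of spherical harmonics, so that $-\Delta Y_{\ell m}=\mu_\ell Y_{\ell m}$ with $\mu_\ell=\ell(\ell+n-1)$. By the addition theorem, $\sum_mY_{\ell m}(s)^2\le C(1+\ell)^{n-1}$. The kernel $K_f$ of $f(\sqrt{-\Delta})$ therefore satisfies
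\begin{equation}\label{plancherel}
 \norm{K_f(s,\cdot)}_{L_2}^2\le C\sum_{\ell=0}^\infty\abs{f(\sqrt{\mu_\ell})}^2(1+\ell)^{n-1}.
\end{equation}
The covariance operator $T$ of $u$ is given by $TY_{\ell m}=A_\ell Y_{\ell m}$, and we denote its kernel by $\rho(s\cdot s')$.

A \emph{multilevel expansion} of $u$ is a family of continuous real functions $\psi_{jk}$ with centres $\xi_{jk}\in\bbS^n$, where $j\in\N_0$ and $1\le k\le n_j$, such that
\begin{gather}
 \rho(s\cdot s')=\sum_{j,k}\psi_{jk}(s)\psi_{jk}(s'),\qquad s,s'\in\bbS^n,\label{cov}\\
 \#\{k\colon d(s,\xi_{jk})\le2^{-j}\}\le C,\qquad s\in\bbS^n,\ j\in\N_0.\label{density}
\end{gather}
Condition \eqref{cov} says that the series \eqref{series} has the law of $u$. Equivalently, the $\psi_{jk}$ form a Parseval frame of the reproducing kernel Hilbert space of $u$, see \cite{LP}. Condition \eqref{density} implies $n_j\le C2^{nj}$, and it holds for the quasi-uniform points used in \cite{BD}.

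A \emph{weight} is a non-decreasing function $\omega\colon[0,\infty)\to[0,\infty)$ with $\omega(t)/\log t\to\infty$ as $t\to\infty$. An expansion satisfying \eqref{loc} is called \emph{$\omega$-localised}. By \eqref{density}, for every weight,
\begin{equation}\label{sumk}
 \sum_{k=1}^{n_j}\exp\bigl(-\tfrac12\omega(2^jd(s,\xi_{jk}))\bigr)\le C .
\end{equation}
A weight is \emph{subhomogeneous} if $\omega(t)/t$ is non-increasing, as is the case for concave $\omega$. It is then subadditive, continuous on $(0,\infty)$, and satisfies $\omega(rt)\le\max\{1,r\}\,\omega(t)$.

For $v\in\N_0$, let $\cQ_v$ be the partition of $\bbS^n$ obtained by dividing each face of $[-1,1]^{n+1}$ into $2^{nv}$ congruent cubes and projecting radially. These partitions are nested. The cells of $\cQ_v$ have diameter at most $C2^{-v}$, and a ball of radius $2^{-v}$ meets at most $C$ of them.

\begin{lemma}\label{lem:place}
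Let $j\in\N_0$ and $\delta_0+\dots+\delta_j\le M\in\N$. Suppose that for $0\le v\le j$, at most $\delta_v2^{n(j-v)}$ functions are attached to each cell of $\cQ_v$. Then each function can be given a centre in its cell such that \eqref{density} holds on level $j$, with a constant depending only on $M$ and $n$.
\end{lemma}

\begin{proof}
Provide each cell of $\cQ_j$ with $M$ places, and treat $v=j,j-1,\dots,0$ in turn. A cell $Q\in\cQ_v$ contains $M2^{n(j-v)}$ places. At most this many functions are attached to $Q$ and its subcells, so a free place in $Q$ is always available.
\end{proof}

For lower bounds, we write $\chi_\pm$ for multiplication by the indicator functions of the caps of radius $1$ around two opposite poles. Every point has distance at least $\frac12$ from one of these caps.

\section{Construction of localised expansions}\label{sec:upper}

\begin{assumption}\label{ass}
There are $\delta>0$ and a holomorphic function $A$ on the sector $\abs{\arg z}<\delta$ such that $A_\ell=A(\ell)$ for $\ell\ge1$, $\abs{A(z)}\le C(1+\abs z)^{-2\alpha}$ on the sector, and $A(x)\ge c(1+x)^{-2\alpha}$ for $x>0$.
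\end{assumption}

Both spectra in \eqref{examples} satisfy this assumption with $\delta=\pi/4$.

\begin{theorem}\label{thm:upper}
Let Assumption \ref{ass} hold, and let $\omega$ be a subhomogeneous weight satisfying \eqref{threshold}. Then $u$ has an $\omega$-localised multilevel expansion.
\end{theorem}

\begin{remark}
No choice of cutoff function in \cite{BD} can give this result. Suppose that the $\psi_{jk}$ are polynomials of degree at most $C2^j$ satisfying \eqref{loc}. Then the levels $\ge j$ carry all degrees above $C2^j$, whose total variance is at least $c4^{-\beta j}$. Hence $2^{\beta j}\max_k\norm{\psi_{jk}}_\infty$ does not tend to zero. Restrict these functions to great circles through their maximum points and rescale. A subsequence converges to an entire function $f\ne0$ of exponential type with $\abs{f(t)}\le Ce^{-\omega(\abs t)}$ on $\R$. The logarithmic integral of such a function converges \cite{Koosis}, which gives \eqref{DC}.
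\end{remark}

We first split the field into independent parts, one for each scale. White noise decompositions of this kind, controlled by the wave equation, appear in \cite{Bau,Sch}. To obtain positivity for general spectra, we use a variant of the Post--Widder inversion formula.

\begin{lemma}\label{lem:mixture}
There are even $a,K\in\N$ and a continuous function $\gamma$ with $0<\gamma(t)\le C\min\{1,t^{2\alpha}\}$ such that, with $g(x)=x^{aK/2}e^{-x^a}$,
\[
 A_\ell=\int_0^\infty g(t\sqrt{\mu_\ell})^2\,\gamma(t)\,\frac{dt}t,\qquad\ell\ge1 .
\]
\end{lemma}

\begin{proof}
Let $\varrho=(n-1)/2$ and $z(\mu)=\mu/(\sqrt{\mu+\varrho^2}+\varrho)$, so that $z(\mu_\ell)=\ell$. For $\Re\mu>0$ we have $\abs{\arg z(\mu)}\le\abs{\arg\mu}$, and $1+\abs{z(\mu)}$ is comparable to $(1+\abs\mu)^{1/2}$. Fix an even $a>\max\{2,\pi/\delta\}$. Then $f(w)=A(z(w^{2/a}))$ is holomorphic for $\Re w>0$ with $\abs{f(w)}\le C(1+\abs w)^{-2\alpha/a}$, and a matching lower bound holds for $w>0$. With Cauchy's estimate, this gives
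\[
 \abs{f(x(1+\ii y))-f(x)}\le C\abs yf(x),\qquad x>0,\ y\in\R .
\]
For $K\ge3$, Laplace inversion yields $w^{-K}f(w)=\int_0^\infty e^{-\tau w}\phi(\tau)\,d\tau$, where $\phi$ is real and continuous. Choosing the line of integration at $x=K/\tau$, we have
\[
 \phi(\tau)=\frac1{2\pi\ii}\int_{\Re w=x}e^{\tau w}w^{-K}f(w)\,dw
 =\frac{e^Kx^{1-K}}{2\pi}\int_\R\frac{e^{\ii Ky}f(x(1+\ii y))}{(1+\ii y)^K}\,dy .
\]
For $f=1$ one has $\phi(\tau)=\tau^{K-1}/(K-1)!$, so the last integral is then $I_K=2\pi e^{-K}K^K/K!\sim\sqrt{2\pi/K}$. In general it differs from $f(x)I_K$ by at most
\[
 Cf(x)\int_\R\abs y(1+y^2)^{-K/2}\,dy=\frac{2Cf(x)}{K-2}.
\]
For a large even $K$, the function $\tau^{1-K}\phi(\tau)$ is thus positive and comparable to $f(K/\tau)$. Now substitute $w=\mu_\ell^{a/2}$ and $\tau=2t^a$ in $f(w)=\int_0^\infty(\tau w)^Ke^{-\tau w}\,\tau^{1-K}\phi(\tau)\,d\tau/\tau$.
\end{proof}

Let $b=a/(a-1)$, and let $G_t$ be the kernel of $g(t\sqrt{-\Delta})$. For $i\in\N_0$ and $h=2^{-i}$, define
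\[
 \cK=L_2\bigl(\bbS^n\times(\tfrac h2,h],\ ds'\,\gamma(t)\,dt/t\bigr),\qquad k_i\colon\bbS^n\to\cK,\quad k_i(s)(s',t)=h^{-\beta}G_t(s,s').
\]
For $Q\subset\bbS^n$, we write $\one_Q$ for multiplication in $\cK$ by the indicator function of $\{s'\in Q\}$.

\begin{lemma}\label{lem:kernel}
We have $\norm{k_i(s)}\le C$ and
\begin{equation}\label{space}
 \norm{\one_{\{d(s,\cdot)>rh\}}k_i(s)}\le Ce^{-cr^b},\qquad r\ge0 .
\end{equation}
For each $q\ge1$ there is a $\cK$-valued spherical polynomial $k_i^q$ of degree at most $q/h$ with
\begin{equation}\label{freq}
 \sup_{s}\norm{k_i(s)-k_i^q(s)}\le Ce^{-cq^a}.
\end{equation}
\end{lemma}

\begin{proof}
Since $h^{-2\beta}\gamma(t)\le Ch^n$ for $t\le h$, it suffices to prove the corresponding bounds for $t^{n/2}G_t(s,\cdot)$ in $L_2(\bbS^n)$. The first bound follows from \eqref{plancherel}, and so does \eqref{freq} if we discard the degrees $\ell>q/h$.

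For \eqref{space} we may assume $r\ge1$. We have $\abs{g(x+\ii y)}\le C\exp(-c\abs x^a+C\abs y^a)$. Shifting the contour shows that $\hat g(\tau)$ and its first $n$ derivatives are $\mathcal O(e^{-c\abs\tau^b})$. Using a smooth even cutoff, write $g=g_1+g_2$ with $\hat g_1$ supported in $[-r,r]$ and $\abs{g_2(x)}\le Ce^{-cr^b}(1+\abs x)^{-n}$. By finite propagation speed \cite{CGT}, the kernel of
\[
 g_1(t\sqrt{-\Delta})=\frac1{2\pi}\int_{-r}^r\hat g_1(\tau)\cos(\tau t\sqrt{-\Delta})\,d\tau
\]
vanishes for $d(s,s')>rt$. It remains to apply \eqref{plancherel} to $g_2(t\,\cdot)$.
\end{proof}

Next we discretise each scale exactly, using an orthonormal system in $\cK$. It resembles Alpert's multiwavelets \cite{Alp}, except that the cells grow as the accuracy increases.

\begin{lemma}\label{lem:scale}
For each $i\in\N_0$ there is a family of continuous functions $\phi$ with
\[
 \langle k_i(s),k_i(s')\rangle=\sum_\phi\phi(s)\phi(s')
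\]
and the following properties. Each $\phi$ is labelled by a number $\nu\in\N_0$ and a cell $Q\in\cQ_v$, where $v=\max\{i-(a-1)\nu,0\}$. At most $C2^{n(\nu+i-v)}$ functions carry the label $(\nu,Q)$, and with some $c_0>0$ they satisfy
\begin{equation}\label{scaleest}
 \abs{\phi(s)}\le C\exp\bigl(-c_02^\nu(1+2^id(s,\xi))\bigr)\qquad\text{for all }s\in\bbS^n,\ \xi\in Q .
\end{equation}
\end{lemma}

\begin{proof}
Let $q=2^\nu$ and $\mathcal P_\nu=\cQ_v$. The cells of $\mathcal P_\nu$ have diameter at most $Cq^{a-1}h$. We claim that for $Q\in\mathcal P_\nu$ there is a subspace $V_\nu(Q)\subset\one_Q\cK$ of dimension at most $C2^{n(\nu+i-v)}$ such that
\begin{equation}\label{width}
 \operatorname{dist}\bigl(\one_Qk_i(s),V_\nu(Q)\bigr)\le Ce^{-cq^a},\qquad s\in\bbS^n .
\end{equation}
If $v=0$, take $\one_Q$ times the span of the values of $k_i^q$, which has dimension at most $C(q/h)^n$.

If $v>0$, then $2^{\nu+i-v}=q^a$. For $s$ at distance more than $q^{a-1}h$ from $Q$, \eqref{width} follows from \eqref{space} for any subspace. All other $s$ have the form $\exp_{s_0}x$ with a fixed $s_0\in Q$ and $\abs x\le C_1q^{a-1}h$. Along each line through the origin, $x\mapsto k_i^q(\exp_{s_0}x)$ is a bounded trigonometric polynomial of degree at most $q/h$. By Bernstein's inequality, its Taylor polynomial of total degree less than $D=\lceil e^2C_1q^a\rceil$ has error at most $C(C_1q^a)^D/D!\le Ce^{-D}$. We let $V_\nu(Q)$ be $\one_Q$ times the span of the at most $D^n$ Taylor coefficients. With \eqref{freq}, this proves the claim.

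Let $W_{-1}=\{0\}$ and $W_\nu=W_{\nu-1}+\sum_{Q\in\mathcal P_\nu}V_\nu(Q)$. The earlier partitions refine $\mathcal P_\nu$, so $W_{\nu-1}$ and $W_\nu$ are invariant under $\one_Q$ for $Q\in\mathcal P_\nu$. Hence $W_\nu\ominus W_{\nu-1}$ has an orthonormal basis consisting of at most $\dim V_\nu(Q)$ vectors $e\in\one_Q\cK$ for each $Q\in\mathcal P_\nu$. Put $\phi(s)=\langle k_i(s),e\rangle$. Since $\#\mathcal P_\nu\le C2^{ni}$, \eqref{width} gives $\operatorname{dist}(k_i(s),W_\nu)\to0$ as $\nu\to\infty$. Parseval's identity yields the stated representation.

For $\nu\ge1$, the cell $Q$ is a union of at most $2^{n(a-1)}$ cells $Q'\in\mathcal P_{\nu-1}$, and $e\perp V_{\nu-1}(Q')$. Thus \eqref{width} gives $\abs{\phi(s)}\le Ce^{-cq^a}$, which is also true for $\nu=0$. Let $r=d(s,\xi)/h$. If $rh>2\operatorname{diam}Q$, then $\abs{\phi(s)}\le Ce^{-cr^b}$ by \eqref{space}. Otherwise $r^b\le Cq^a$. In both cases $\abs{\phi(s)}\le C\exp(-c(q^a+r^b))$, and \eqref{scaleest} follows from Young's inequality $qr\le q^a+r^b$.
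\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Condition \eqref{threshold} means that $\sum_m(2^{-m}\omega(2^m))^n<\infty$. In particular $\omega(t)=o(t)$. By Lemma \ref{lem:mixture},
\[
 \rho(s\cdot s')=\sum_{i=0}^\infty4^{-\beta i}\langle k_i(s),k_i(s')\rangle+\sum_{\ell,m}B_\ell Y_{\ell m}(s)Y_{\ell m}(s'),
\]
where $0\le B_\ell\le Ce^{-\ell^2}$ accounts for $\ell=0$ and for $t>1$. We assign the functions $\sqrt{B_\ell}Y_{\ell m}$ with $2^j\le\ell+1<2^{j+1}$ to level $j$. There are $\mathcal O(2^{nj})$ of them, and they are bounded by $Ce^{-c4^j}$. They therefore satisfy \eqref{loc} with arbitrary centres, which we distribute evenly.

For $\nu\in\N_0$, let $m(\nu)$ be the largest $m\in\N_0$ with
\begin{equation}\label{mnu}
 \omega(2^m)+\beta m\le c_02^\nu ,
\end{equation}
and let $m(\nu)=0$ if there is none. A function $2^{-\beta i}\phi$ from Lemma \ref{lem:scale} with label $(\nu,Q)$ is assigned to level $j=i+m(\nu)$. Let $\xi\in Q$ and $r=2^id(s,\xi)$. If \eqref{mnu} holds for $m=m(\nu)$, then
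\[
 \beta m\log2+\omega(2^jd(s,\xi))\le\bigl(\beta m+\omega(2^m)\bigr)(1+r)\le c_02^\nu(1+r),
\]
so that \eqref{scaleest} gives \eqref{loc}. In the remaining case, \eqref{loc} follows from $\omega(r)\le c_0r+C$.

It remains to choose the centres. For fixed $j$, each $\nu$ occurs with at most one $i$. It attaches at most $C2^{n(\nu-m(\nu))}2^{n(j-v)}$ functions to each cell of the corresponding $\cQ_v$, where $v\le j$. By maximality, $2^\nu\le C(\omega(2^m)+m+1)$ for $m=m(\nu)$. Summing a geometric series for each $m$, we obtain
\[
 \sum_{\nu=0}^\infty2^{n(\nu-m(\nu))}\le C\sum_{m=0}^\infty2^{-nm}\bigl(\omega(2^m)+m+1\bigr)^n<\infty .
\]
Lemma \ref{lem:place} completes the proof.
\end{proof}

\section{Limits of localisation}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $\alpha\notin\N$, and let $\ell^{2\alpha}A_\ell$ converge to a positive finite limit. If $u$ has an $\omega$-localised multilevel expansion with a subhomogeneous weight $\omega$, then \eqref{threshold} holds.
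\end{theorem}

Together with Theorem \ref{thm:upper}, this gives the main result.

\begin{cor}
For the spectra \eqref{examples} with $\alpha\notin\N$ and a subhomogeneous weight $\omega$, an $\omega$-localised multilevel expansion exists if and only if \eqref{threshold} holds. In particular, \eqref{loc} cannot hold with $\omega(t)=ct$.
\end{cor}

The idea of the proof is as follows. After rescaling, the covariance of the levels $\ge j$ differs from the Fourier multiplier $\abs\zeta^{-2\alpha}$ by an operator of bounded rank per unit volume. Decay of the kernel allows us to shift the frequencies slightly into $\C^n$. Moving them around the singularity multiplies the symbol by $e^{-2\pi\ii\alpha}\ne1$, while the rank remains approximately small. This leads to a contradiction if it can be done for a set of frequencies of large volume, and the available volume is governed by the integral in \eqref{threshold}.

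We need a measure of rank that is compatible with analytic continuation. For $X\in\C^{N\times N}$ and $\lambda>0$, let
\[
 \Gamma_\lambda(X)=\frac1N\sum_{p=1}^N\Bigl(1+\frac{\log\sigma_p(X)}\lambda\Bigr)_+
 =\frac1{N\lambda}\max_{0\le k\le N}\bigl(\lambda k+\log\norm{\wedge^kX}\bigr),
\]
where $\norm{\wedge^kX}=\sigma_1(X)\cdots\sigma_k(X)$ is the norm of the $k$-th exterior power. The first expression and the inequality $\sigma_p(X+Y)\le\sigma_p(X)+\norm Y$ give
\begin{align}
 \Gamma_\lambda(X)&\le\operatorname{rank}(X)/N+\lambda^{-1}\log^+\norm X,\label{G1}\\
 \Gamma_\lambda(X+Y)&\le\Gamma_\lambda(X)+\lambda^{-1}\log(1+e^\lambda\norm Y),\label{G2}\\
 \Gamma_{\lambda'}(X)&\le\Gamma_\lambda(X)+(\lambda')^{-1}\log^+\norm X,\qquad0<\lambda'\le\lambda.\label{G3}
\end{align}

\begin{lemma}\label{lem:step}
Let $X$ be a holomorphic matrix function on the ball $\abs{z-z_0}<4r$ in $\C^n$, with $\norm{X(z)}\le e^B$ and $B\ge0$. Then for $\abs{z-z_0}\le2r$,
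\[
 \Gamma_{\lambda/12}(X(z))\le\sup_{x\in\R^n,\,\abs x\le r}\Gamma_\lambda(X(z_0+x))+\frac{12B}\lambda .
\]
\end{lemma}

\begin{proof}
Let $v\le0$ be plurisubharmonic on the ball, with $v(z_0+x)\le-1$ for real $\abs x\le r$. For real $x,y$ with $\abs x\le r/4$ and $0<\abs y\le r/4$, consider $w\mapsto v(z_0+x+wy/\abs y)$ on the upper half of the disc $\abs w<r/2$. The harmonic measure of the diameter at $\ii\abs y$ is at least $1-\frac4\pi\arctan\frac12>\frac13$. Hence $v\le-\frac13$ on the complex ball of radius $r/4$. The three circles theorem with radii $r/4$, $2r$, $4r$, applied on the complex lines through $z_0$, gives $v\le-\frac1{12}$ on the ball of radius $2r$.

Applying this to positive multiples of $\log\norm{\wedge^kX}-kB$, we obtain
\[
 \log\norm{\wedge^kX(z)}\le\tfrac1{12}\sup_{x\in\R^n,\,\abs x\le r}\log\norm{\wedge^kX(z_0+x)}+NB .
\]
Now add $\lambda k/12$ and maximise over $k$.
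\end{proof}

We next describe the frequencies and the paths along which they are shifted. For $z\in\C^n$, let $S(z)=z_1^2+\dots+z_n^2$.

\begin{lemma}\label{lem:loops}
Let $V\ge1$, let $\cG\subset\N$ be finite, and let $N_q\in\N$ satisfy $\sum_{q\in\cG}N_q2^{-nq}\le V$. There are disjoint sets $E_q\subset\{\zeta\in\R^n\colon1\le\abs\zeta\le CV\}$, where $E_q$ is a union of $N_q$ disjoint closed balls of radius $2^{-q-6}$, with the following property. Let $E=\bigcup_qE_q$. For each $q\in\cG$ and each real $x$ with $\abs x\le\frac12$, there is a path from $0$ to $x$ in $\{\abs{\Im z}\le2^{-q}\}$, of length at most $C(N_q2^{-q}+V)$, such that
\begin{enumerate}[\upshape(i)]
\item $\abs{S(\zeta-z)}\ge c_14^{-q}$ for all $\zeta\in E$ and all $z$ within distance $c_12^{-q}$ of the path;
\item along the path, the argument of $S(\zeta-z)$ changes by $2\pi$ if $\zeta\in E_q$, and by $0$ if $\zeta\in E\setminus E_q$.
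\end{enumerate}
The constants $C$ and $c_1\in(0,1)$ depend only on $n$.
\end{lemma}

\begin{proof}
Choose intervals $I_q\subset[0,V+3]$ of length $\lceil N_q2^{-(n-1)q}\rceil2^{-q}$ whose open $2^{-q}$-neighbourhoods are disjoint. Tile the box $[2,3]^{n-1}\times I_q$ by cubes of side $2^{-q}$. Select $N_q$ of them that are connected through faces and include the cube at the corner $(2,\dots,2,\min I_q)$. With $\varrho=2^{-q-4}$, let $E_q$ consist of the balls of radius $\varrho/4$ around their midpoints.

The path runs from $0$ along the last coordinate axis to the height $\min I_q$, and then straight to that corner. It visits all selected cubes along their edges, following a spanning tree, returns to $0$ the way it came, and ends with the segment from $0$ to $x$. In each selected cube, with midpoint $\zeta_0$, it makes one excursion from the vertex with the smallest coordinates. The excursion goes straight to $\zeta_0-\varrho e_1$, follows the complex arc
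\[
 z=\zeta_0-\varrho e^{\ii\varphi}e_1,\qquad0\le\varphi\le\pi,
\]
returns to $\zeta_0-\varrho e_1$ on a real semicircle of radius $\varrho$ around $\zeta_0$, and goes back to the vertex. The length is as stated.

On the real parts of the path, $S(\zeta-z)=\abs{\zeta-z}^2\ge c4^{-q}$. On a complex arc, with $\eta=\zeta-\zeta_0$,
\[
 S(\zeta-z)=\abs\eta^2+2\varrho e^{\ii\varphi}\eta_1+\varrho^2e^{2\ii\varphi}.
\]
If $\zeta$ lies in the ball around $\zeta_0$, this equals $\varrho^2e^{2\ii\varphi}(1+w)$ with $\abs w\le\frac9{16}$. For all other $\zeta\in E$ we have $\abs\eta\ge4\varrho$, and it equals $\abs\eta^2(1+w)$ with $\abs w\le\frac9{16}$. Since $w$ is real at both ends of the arc, (ii) follows. We also see that $\abs{S(\zeta-z)}\ge c\max\{\abs{\zeta-z}^2,4^{-q}\}$ on the whole path. As $\abs{S(z+z')-S(z)}\le2\abs z\abs{z'}+\abs{z'}^2$, this implies (i).
\end{proof}

The following lemma is the only place where the sphere enters the proof.

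\begin{lemma}\label{lem:matrices}
Let $\ell^{2\alpha}A_\ell\to1$, and let $u$ have an $\omega$-localised expansion with $\omega$ subhomogeneous. Then there are $C_0,V_0>0$ with the following property. Let $E\subset\{\zeta\in\R^n\colon\abs\zeta\ge1\}$ be a finite union of closed balls with volume $\abs E\ge V_0$, and let $\varepsilon>0$. There exist $N\in\N$, points $\zeta_1,\dots,\zeta_N\in E$, not necessarily distinct, and entire functions $R^t\colon\C^n\to\C^{N\times N}$ for $0<t\le\infty$, such that
\begin{enumerate}[\upshape(i)]
\item $\norm{R^t(z)}\le C_0$ if $t<\infty$ and $\abs{\Im z}\le\omega(t)/(8t)$;
\item $\norm{R^\infty(x)-R^t(x)}\le C_0e^{-\omega(t)/16}$ for real $x$;
\item for real $x$ with $\abs x\le\frac12$ and $D(x):=\diag(\abs{\zeta_p-x}^{-2\alpha})$, the matrix $D(x)-R^\infty(x)$ is within $\varepsilon$, in operator norm, of a matrix of rank at most $N/4$.
\end{enumerate}
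\end{lemma}

\begin{proof}
Let $R_j$ be the operator with kernel $\sum_{i\ge j}\sum_k\psi_{ik}(s)\psi_{ik}(s')$. Then $T-R_j$ has rank at most $C2^{nj}$. By \eqref{loc}, \eqref{sumk} and the subadditivity of $\omega$,
\begin{equation}\label{Rj}
 \abs{R_j(s,s')}\le C4^{-\beta j}\exp\bigl(-\tfrac12\omega(2^jd(s,s'))\bigr).
\end{equation}
Fix $\eta\in(0,\frac18)$ with $\eta+\sqrt\eta\le\varepsilon$. In what follows we first take $L$ large and then $j$ large.

Choose at least $c(2^j/L)^n$ points $s_\nu\in\bbS^n$ at mutual distance at least $3\sqrt nL2^{-j}$, and define the charts $\Phi_\nu(y)=\exp_{s_\nu}(2^{-j}y)$ for $y\in[0,L]^n$. Their images are at least $L2^{-j}$ apart. The volume element is $2^{-nj}J(y)\,dy$, where $J\to1$ uniformly as $j\to\infty$. Let $U_\nu\colon L_2([0,L]^n)\to L_2(\bbS^n)$ be the isometry given by $(U_\nu f)\circ\Phi_\nu=2^{nj/2}J^{-1/2}f$ and extension by zero. With $e_\zeta(y)=L^{-n/2}e^{\ii\zeta\cdot y}$, the functions
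\begin{equation}\label{packets}
 U_\nu e_{\zeta-x},\qquad\zeta\in E\cap\tfrac{2\pi}L\Z^n,\quad\nu\text{ arbitrary},
\end{equation}
are orthonormal for each real $x$. For large $L$, their number is $N\ge c\abs E2^{nj}$, where $c$ depends only on $n$. We list the corresponding $\zeta$ as $\zeta_1,\dots,\zeta_N$. For an operator $X$, we write $[X]_x$ for the matrix of $4^{\alpha j}X$ with respect to \eqref{packets}.

Let $R^t(z)$ be block diagonal, the $\nu$-th block being the matrix, with respect to the $e_\zeta$, of the integral operator with kernel
\[
 \one_{\{\abs{y-y'}\le t\}}\,e^{\ii z\cdot(y-y')}\,r_\nu(y,y'),\qquad r_\nu(y,y')=4^{\beta j}\sqrt{J(y)J(y')}\,R_j(\Phi_\nu(y),\Phi_\nu(y')).
\]
By \eqref{Rj}, $\abs{r_\nu(y,y')}\le Ce^{-\omega(\abs{y-y'})/4}$ for large $j$. In the situation of (i), we have $\abs{\Im z}\abs{y-y'}\le\omega(\abs{y-y'})/8$ for $\abs{y-y'}\le t$. Schur's test thus gives (i) and (ii). Moreover, $R^\infty(x)$ is the block diagonal part of $[R_j]_x$. By Schur's test and \eqref{Rj}, for large $L$,
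\begin{equation}\label{offdiag}
 \norm{[R_j]_x-R^\infty(x)}\le C\int_{\abs y\ge L}e^{-\omega(\abs y)/2}\,dy\le\eta .
\end{equation}

Let $T_j$ be the part of $T$ on the degrees $\ell>2^j/4$. The eigenvalues $b_\ell$ of $4^{\alpha j}T_j$ are bounded. As $j\to\infty$, uniformly in $\ell\ge0$ and $\tau\ge\frac12$,
\begin{equation}\label{eigen}
 \abs{b_\ell-\tau^{-2\alpha}}\le o(1)+C\abs{4^{-j}\mu_\ell-\tau^2}.
\end{equation}
Indeed, $b_\ell=(4^{-j}\mu_\ell)^{-\alpha}+o(1)$ for $\ell>2^j/4$, while for the other $\ell$ we have $b_\ell=0$ and $\tau^2-4^{-j}\mu_\ell\ge\frac18$.

Let $f=U_\nu e_{\zeta-x}$ with $\abs x\le\frac12$, and let $\tau=\abs{\zeta-x}$. For $\chi\in C_c^\infty((0,1)^n)$ close to $1$ in $L_2$, the function $\tilde f=U_\nu(\chi(\cdot/L)e_{\zeta-x})$ is close to $f$, uniformly in all parameters. In the charts, the coefficients of $4^{-j}\Delta$ converge to those of the Euclidean Laplacian. Hence
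\[
 \norm{(4^{-j}\Delta+\tau^2)\tilde f}\le C_{\chi,E}/L+o(1).
\]
Choosing $\chi$, $L$ and $j$ in this order, we obtain from \eqref{eigen} that $\norm{4^{\alpha j}T_jf-\tau^{-2\alpha}f}\le\eta$.

Consequently $[T_j]_x-D(x)$ has squared Frobenius norm at most $\eta^2N$, and is therefore within $\sqrt\eta$ of a matrix of rank at most $\eta N$. Finally, $T_j-R_j$ has rank at most $C2^{nj}$, which is at most $N/8$ if $V_0$ is large enough. Together with \eqref{offdiag}, this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We normalise the limit to $1$ and assume that the integral in \eqref{threshold} diverges. We may also assume $\omega(t)/t\to0$, since otherwise $\omega$ can be replaced by the smaller weight $ct/\log^{1/n}(e+t)$. For large $q\in\N$, define
\[
 t_q=\max\{t\colon\omega(t)\ge2^{4-q}t\},\qquad\Lambda_q=\frac{\omega(t_q)}{16}=2^{-q}t_q,\qquad a_q=\log\frac{\Lambda_q}{\Lambda_{q-1}}\ge0 .
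\]
Then $\Lambda_q\to\infty$. On $(t_{q-1},t_q]$ we have $\omega(t)/t<2^{5-q}$, and $\log(t_q/t_{q-1})=a_q+\log2$. Hence $\sum_q2^{-nq}a_q=\infty$.

\emph{Choice of parameters.} Fix $V\in\N$ so large that $\sum_qN_q2^{-nq}\ge V-1$ implies $\abs E\ge V_0$ in Lemma \ref{lem:loops}. Let $r_q=c_12^{-q-2}$. There is $C_1\in\N$ such that each path in that lemma can be divided into $m_q=C_1(N_q+V2^q)$ arcs of length at most $r_q$. Put $K=4C_1\log12$, and call $q$ \emph{good} if $a_q\ge KV2^q$.

Since $n\ge2$, the indices that are not good contribute only a finite amount to $\sum_q2^{-nq}a_q$. We can therefore choose a finite set $\cG$ of good indices, with $q_0=\min\cG$ arbitrarily large, and integers $1\le N_q\le a_q/K$ such that
\[
 V-1\le\sum_{q\in\cG}N_q2^{-nq}\le V .
\]
Then $m_q\log12\le a_q/2$ and $a_q/2\ge2^q$. For large $q_0$, it follows that
\begin{equation}\label{precision}
 \Lambda_q\ge\lambda_q:=12^{-m_q}\Lambda_q\ge e^{2^q}\Lambda_{q-1}\ge e^{2^q},\qquad q\in\cG .
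\end{equation}
Let $q_1=\max\cG$. Take $E$ from Lemma \ref{lem:loops}, and apply Lemma \ref{lem:matrices} with $\varepsilon=e^{-\Lambda_{q_1}}$. All constants below are independent of $\cG$ and $N$.

Let $\Theta_q$ be the diagonal matrix whose $p$-th entry is $e^{-2\pi\ii\alpha}$ if $\zeta_p\in\bigcup_{q'>q}E_{q'}$, and $1$ otherwise. For $q\in\cG$ and real $x$ with $\abs x\le\frac12$, put
\[
 Y_q(x)=\Theta_qD(x)-R^{t_q}(x),\qquad Y_q'(x)=\Theta_{q-1}D(x)-R^{t_q}(x),\qquad G_q=\sup_{\abs x\le1/2}\Gamma_{\Lambda_q}(Y_q(x)).
\]
These matrices have norm at most $C$. Since $\Theta_{q_1}$ is the identity, Lemma \ref{lem:matrices}(ii),(iii) with \eqref{G1} and \eqref{G2} gives
\begin{equation}\label{start}
 G_{q_1}\le\tfrac14+Ce^{-2^{q_1}} .
\end{equation}

\emph{Continuation.} Fix $q\in\cG$ and $x$, and let $0=z_0,\dots,z_{m_q}=x$ be the subdivision points of the path. Continue
\[
 X(z)=\Theta_q\diag\bigl(S(\zeta_p-z)^{-\alpha}\bigr)-R^{t_q}(z)
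\]
analytically along the path, starting from the branch that equals $Y_q$ at real points near $0$. By Lemma \ref{lem:loops}(ii), it arrives at the value $Y_q'(x)$.

On each ball $\abs{z-z_l}<4r_q$ we have $\abs{\Im z}\le2^{1-q}=\omega(t_q)/(8t_q)$. By Lemmas \ref{lem:loops}(i) and \ref{lem:matrices}(i), the current branch is holomorphic there, with norm at most $e^{Cq}$. The ball $\abs{z-z_l}\le2r_q$ contains all points $z_{l+1}+x'$ with $x'$ real and $\abs{x'}\le r_q$. We can thus apply Lemma \ref{lem:step} $m_q$ times in succession, and obtain
\begin{equation}\label{loop}
 \Gamma_{\lambda_q}(Y_q'(x))\le G_q+Cq\sum_{l=1}^{m_q}\frac{12^l}{\Lambda_q}\le G_q+Cqe^{-2^q}.
\end{equation}

If $q'$ is the next smaller element of $\cG$, then $\Theta_{q'}=\Theta_{q-1}$. Hence $\norm{Y_{q'}(x)-Y_q'(x)}\le Ce^{-\Lambda_{q'}}$ by Lemma \ref{lem:matrices}(ii). Moreover $e^{2^{q'}}\le\Lambda_{q'}\le\lambda_q$ by \eqref{precision}. Now \eqref{G3}, \eqref{G2} and \eqref{loop} give
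\[
 G_{q'}\le G_q+Cqe^{-2^q}+Ce^{-2^{q'}}.
\]
Starting from \eqref{start} and ending with \eqref{loop} for $q=q_0$, we conclude that for large $q_0$,
\begin{equation}\label{small}
 \Gamma_{\lambda_{q_0}}\bigl(Y_{q_0}'(0)\bigr)\le\frac14+C\sum_{q\ge q_0}qe^{-2^q}\le\frac13 .
\end{equation}

\emph{Contradiction.} At this point all frequencies have acquired the same factor, so that
\[
 Y_{q_0}'(0)=(e^{-2\pi\ii\alpha}-1)D(0)+\bigl(D(0)-R^{t_{q_0}}(0)\bigr).
\]
All singular values of the first summand are at least $\sigma_*=2\abs{\sin\pi\alpha}(CV)^{-2\alpha}$, which is positive and independent of $q_0$. By Lemma \ref{lem:matrices}(ii),(iii), the second summand has norm at most $Ce^{-\Lambda_{q_0}}$ on a subspace of dimension at least $3N/4$. For large $q_0$, at least $3N/4$ singular values of $Y'_{q_0}(0)$ are therefore at least $\sigma_*/2$. Hence
\[
 \Gamma_{\lambda_{q_0}}\bigl(Y_{q_0}'(0)\bigr)\ge\frac34\Bigl(1-\frac{\abs{\log(\sigma_*/2)}}{\lambda_{q_0}}\Bigr)\ge\frac12
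\]
for large $q_0$, contradicting \eqref{small}.
\end{proof}

\section{Markov fields}\label{sec:markov}

For $\alpha\in\N$ the factor $e^{-2\pi\ii\alpha}$ equals $1$, and much better localisation is indeed possible. The weights in this section need not be subhomogeneous.

\begin{theorem}\label{thm:markov}
Let $A_\ell=(\kappa^2+\mu_\ell)^{-\alpha}$ with $\alpha\in\N$, $\alpha>n/2$, and let $\omega$ be a weight.
\begin{enumerate}[\upshape(i)]
\item If $\int_1^\infty\omega(t)^{n-1}t^{-n-1}\,dt<\infty$, then $u$ has an $\omega$-localised multilevel expansion.
\item If $u$ has such an expansion, then $\omega(t)=\mathcal O(t^{n/(n-1)})$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

The reproducing kernel Hilbert space is now $\cH=H^\alpha(\bbS^n)\subset C(\bbS^n)$. Its inner product is $\langle v,w\rangle_\cH=\int\mathcal Dv\cdot\mathcal Dw$, where $\mathcal D$ is a possibly vector-valued differential operator of order $\alpha$ with $\mathcal D^*\mathcal D=(\kappa^2-\Delta)^\alpha$. For open $G\subset\bbS^n$, let $\cH(G)$ be the subspace of functions vanishing outside $G$, and let $P_G$ be the $\cH$-orthogonal projection onto it. For a given scale $h\in(0,1]$, put
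\[
 \norm v_G^2=\sum_{l=0}^\alpha h^{2(l-\alpha)}\int_G\abs{\nabla^lv}^2 .
\]
Then $\norm v_\cH\le C\norm v_{\bbS^n}$. If $v$ is supported in a ball of radius $\mathcal O(h)$, the Friedrichs and Sobolev inequalities give
\begin{equation}\label{friedrichs}
 \norm v_{\bbS^n}\le C\norm v_\cH,\qquad\norm v_\infty\le Ch^\beta\norm v_\cH .
\end{equation}

The first lemma adapts the width estimate of \cite{HMP} to higher-order operators. The proof follows that paper, whose determinant argument goes back to Li and Wang \cite{LW}.

\begin{lemma}\label{lem:harmonic}
Let $\Omega'\subset\Omega$ be concentric open balls whose radii lie in $[h/2,h]$ and differ by $\delta h$, and let $G$ be open. Let $\mathcal V$ be the space of all $v\in\cH$ that vanish on $\Omega\setminus G$ and are orthogonal to $\cH(\Omega\cap G)$. For each $K\in\N$, we have $\norm v_{\Omega'}\le e^{-K}\norm v_\Omega$ on a subspace of $\mathcal V$ of codimension at most $C_\delta K^{n-1}$.
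\end{lemma}

\begin{proof}
Insert concentric balls $\Omega'=\Omega_0\subset\dots\subset\Omega_{K'}=\Omega$ whose radii increase in steps of $\tau=\delta h/K'$. In normal coordinates, divide the shell $S_k=\Omega_k\setminus\Omega_{k-1}$ into at most $C_\delta(K')^{n-1}$ uniformly bi-Lipschitz images of a cube of side $\tau$. Require all partial derivatives of $v$ of order less than $\alpha$ to have mean zero on each piece. These are $M\le C_\delta(K')^{n-1}$ linear conditions. By Poincar\'e's inequality, they imply
\[
 \norm{\nabla^lv}_{L_2(S_k)}\le C\tau^{\alpha-l}\norm v_{S_k},\qquad 0\le l\le\alpha .
\]

Let $\chi$ be a smooth cutoff equal to $1$ on $\Omega_{k-1}$ and $0$ outside $\Omega_k$, with $\abs{\nabla^l\chi}\le C\tau^{-l}$. For $v\in\mathcal V$ we have $\chi^2v\in\cH(\Omega\cap G)$. If $v$ satisfies the $M$ conditions, then
\[
 c\norm v_{\Omega_{k-1}}^2\le\norm{\chi v}_\cH^2=\norm{\chi v}_\cH^2-\langle v,\chi^2v\rangle_\cH\le C\norm v_{S_k}^2 ,
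\]
because the two integrands agree outside $S_k$. Thus $\norm v_{\Omega_{k-1}}^2\le\theta\norm v_{\Omega_k}^2$ for such $v$, with $\theta<1$ independent of $K'$.

Suppose that $\norm v_{\Omega'}>e^{-K}\norm v_\Omega$ for all nonzero $v$ in a $D$-dimensional subspace of $\mathcal V$. On this subspace, the eigenvalues of $\norm\cdot_{\Omega_{k-1}}^2$ relative to $\norm\cdot_{\Omega_k}^2$ are at most $1$, and at least $D-M$ of them are at most $\theta$. Multiplying the ratios of the Gram determinants over $k$ gives $e^{-2KD}\le\theta^{K'(D-M)}$. For $K'=\lceil4K/\log\theta^{-1}\rceil$, this forces $D\le2M$. The form $\norm v_{\Omega'}^2-e^{-2K}\norm v_\Omega^2$ on $\mathcal V$ therefore has a positive spectral subspace of dimension at most $2M$, and we take its orthogonal complement.
\end{proof}

For $i\in\N_0$ and $h=2^{-i}$, the \emph{balls of scale $i$} are the open balls of radius $h$ around the points of a maximal $h/2$-separated set. The concentric balls of radius $h/2$ cover $\bbS^n$. Divide the balls of scale $i$ into $N_0$ classes, with $N_0$ depending only on $n$, such that the balls in each class have disjoint closures. Let $G_{i,l}$ be the union of the $l$-th class.

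By locality of the inner product, $P_{G_{i,l}}$ is the orthogonal sum of the $P_B$ over the balls $B$ in this class, and $P_Bv=0$ if $v$ vanishes on $B$. Hence the contraction $I-P_{G_{i,l}}$ enlarges supports by at most $2h$.

\begin{lemma}\label{lem:sweep}
Let $B^*$ be a ball of radius $\mathcal O(2^{-i})$. The restriction of $(I-P_{G_{i,N_0}})\cdots(I-P_{G_{i,1}})$ to $\cH(B^*)$ has singular values $\sigma_p\le C\exp(-cp^{1/(n-1)})$.
\end{lemma}

\begin{proof}
Let $f_0\in\cH(B^*)$ with $\norm{f_0}_\cH\le1$, and let $f_l=(I-P_{G_{i,l}})f_{l-1}$. All functions in this proof are supported in a fixed ball of radius $\mathcal O(h)$, so \eqref{friedrichs} applies to them. Fix $K\in\N$ and $\delta=1/(4N_0)$, and let $B$ be one of the boundedly many balls of scale $i$ that meet this fixed ball.

If $B$ belongs to class $l_0$, then $f_{l_0}\perp\cH(B)$. By Lemma \ref{lem:harmonic} with $\Omega=G=B$, imposing $\mathcal O(K^{n-1})$ linear conditions on $f_0$ ensures that $\norm{f_{l_0}}_{B'}\le Ce^{-K}$ on the concentric ball $B'$ of radius $(1-\delta)h$.

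Suppose next that $\norm{f_{l-1}}_{B'}\le Ce^{-K}$ on some ball $B'$ concentric with $B$. Let $\Omega$ and $\Omega'$ be the concentric balls whose radii are smaller by $\delta h$ and $2\delta h$. Take a smooth cutoff $\chi$ at scale $h$ that is supported in $B'$ and equals $1$ on $\Omega$, and put
\[
 v=(I-P_{G_{i,l}})\bigl((1-\chi)f_{l-1}\bigr).
\]
Then $\norm{f_l-v}_\cH\le\norm{\chi f_{l-1}}_\cH\le Ce^{-K}$. Moreover, $v$ depends linearly on $f_0$, has norm at most $C$, vanishes on $\Omega\setminus G_{i,l}$, and is orthogonal to $\cH(G_{i,l})$. By Lemma \ref{lem:harmonic}, $\mathcal O(K^{n-1})$ further conditions on $f_0$ ensure $\norm v_{\Omega'}\le Ce^{-K}$, and hence $\norm{f_l}_{\Omega'}\le Ce^{-K}$.

After the last step, the radius is still at least $h/2$. Summing over $B$, we obtain $\norm{f_{N_0}}_\cH\le Ce^{-K}$ for $f_0$ in the unit ball of a subspace of codimension $\mathcal O(K^{n-1})$.
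\end{proof}

The construction now uses products of local projections, in the spirit of the finite range decompositions in \cite{BGM}.

\begin{proof}[Proof of Theorem \ref{thm:markov}]
(i) Let $P_1=I$, where we regard $\bbS^n$ as an additional ball of scale $0$. Let $P_2,P_3,\dots$ list the $P_{G_{i,l}}$ in lexicographic order of $(i,l)$. With $T_{\nu,J}=(I-P_J)\cdots(I-P_{\nu+1})$ and $T_{J,J}=I$, a telescoping sum gives
\begin{equation}\label{telescope}
 I=\sum_{\nu=1}^JT_{\nu,J}P_\nu T_{\nu,J}^* .
\end{equation}
Let $B$ be a ball of scale $i$ belonging to $P_\nu$, and let $\nu'$ be the last index of scale $i+1$. Every $T_{\nu,J}$ maps $\cH(B)$ to functions supported within distance $C2^{-i}$ of $B$. By Lemma \ref{lem:sweep}, the restriction of $T_{\nu,\nu'}$ to $\cH(B)$ has singular values at most $C\exp(-cp^{1/(n-1)})$. Let $e_{B,p}$ be its orthonormal right singular vectors for the nonzero singular values, and put $\psi_{B,p}^J=T_{\nu,J}e_{B,p}$. For $J\ge\nu'$, these functions are bounded in $\cH$, and by \eqref{friedrichs},
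\begin{equation}\label{markovest}
 \norm{\psi_{B,p}^J}_\infty\le C2^{-\beta i}\exp(-c_0p^{1/(n-1)}).
\end{equation}

Let $J$ be the last index of scale $i_*$, and pair \eqref{telescope} with the reproducing kernels at $s$ and $s'$. A ball $B$ of scale less than $i_*$ contributes $\sum_p\psi_{B,p}^J(s)\psi_{B,p}^J(s')$. Only boundedly many balls of scale $i_*$ contribute, each at most $C4^{-\beta i_*}$ by \eqref{friedrichs}. Since $\cH$ embeds compactly into $C(\bbS^n)$, there is a subsequence of $i_*\to\infty$ along which every $\psi_{B,p}^J$ converges uniformly to a limit $\psi_{B,p}$. The limits satisfy \eqref{markovest} and the same support condition. By dominated convergence,
\[
 \rho(s\cdot s')=\sum_{B,p}\psi_{B,p}(s)\psi_{B,p}(s').
\]

Attach $\psi_{B,p}$ to the cell of $\cQ_i$ that contains the midpoint of $B$. It vanishes at distance more than $C_22^{-i}$ from any point of this cell. Assign it to level $j=i+m$, where $m\in\N_0$ is maximal with
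\[
 \omega(C_22^m)+\beta m\le c_0p^{1/(n-1)},
\]
and $m=0$ if there is no such number. Then \eqref{loc} holds for any centre in the cell. A given $m$ occurs for at most $C(\omega(C_22^{m+1})+m+1)^{n-1}$ values of $p$. Lemma \ref{lem:place} applies, because by assumption
\[
 \sum_{m=0}^\infty2^{-nm}\bigl(\omega(C_22^{m+1})+m+1\bigr)^{n-1}<\infty .
\]

(ii) The levels $i\ge j$ contribute to $\chi_-T\chi_+$ an operator of norm at most
\[
 C\sum_{i\ge j}2^{ni}4^{-\beta i}e^{-\omega(2^{i-1})}\le Ce^{-\omega(2^{j-1})/2},
\]
and the other levels have total rank at most $C2^{nj}$. It is therefore enough to show that, for each $K\in\N$, at least $cK^{n-1}$ singular values of $\chi_-T\chi_+$ are at least $e^{-CK}$.

Use polar coordinates $(\vartheta,s')\in(0,\pi)\times\bbS^{n-1}$. Fix nonzero smooth functions $f_+,f_-\ge0$ of $\vartheta$, supported in $(\frac12,1)$ and $(\pi-1,\pi-\frac12)$, respectively. Let $Y$ run through an orthonormal basis of the harmonics of degree $m\le K$ on $\bbS^{n-1}$. There are at least $cK^{n-1}$ of these. With $\mathcal L=\kappa^2-\Delta$, we have $\mathcal L^{-1}(f_+Y)=w(\vartheta)Y$, where
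\[
 -w''-(n-1)\cot\vartheta\;w'+\Bigl(\kappa^2+\frac{m(m+n-2)}{\sin^2\vartheta}\Bigr)w=f_+ .
\]
Testing with $\min\{w,0\}Y$ shows that $w\ge0$. For $F=f_+Y$ we have $\langle\mathcal L^{-1}F,F\rangle\ge\norm F^4/\langle\mathcal LF,F\rangle\ge cK^{-2}$. Hence $w(\vartheta_0)\ge cK^{-2}$ for some $\vartheta_0\in(\frac12,1)$.

With $\vartheta_1=\pi-\frac14$ and a large constant $C_3$, the function
\[
 w(\vartheta_0)\bigl(e^{-C_3K(\vartheta-\vartheta_0)}-e^{-C_3K(\vartheta_1-\vartheta_0)}\bigr)
\]
is a subsolution on $[\vartheta_0,\vartheta_1]$, and it lies below $w$ at both endpoints. By comparison, $w\ge e^{-CK}$ on the support of $f_-$.

The matrix with entries $\langle T\mathcal L^{\alpha-1}(f_+Y),f_-Y'\rangle=\langle wY,f_-Y'\rangle$ is thus diagonal, with diagonal entries at least $e^{-CK}$. The functions $\mathcal L^{\alpha-1}(f_+Y)$ are mutually orthogonal, supported in the upper cap, and of norm at most $CK^{2\alpha}$. This gives the required bound on the singular values.
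\end{proof}

\section{Power spectra of finite smoothness}\label{sec:finite}

We return to the setting of \cite{BD}, so that $n=2$ and $\alpha=1+\beta$. With the Legendre polynomials $P_\ell$, the modified needlets introduced there are
\begin{equation}\label{needlets}
 \psi_{jk}(s)=\sqrt{w_{jk}}\,K_j(s\cdot\xi_{jk}),\qquad K_j=\sum_\ell c_\ell\frac{2\ell+1}{4\pi}P_\ell,\qquad c_\ell=\varphi\bigl(2^{-j}(2\ell+1)\bigr)\sqrt{A_\ell}.
\end{equation}
Here $\varphi\in C^r(\R)$ is supported in $[\frac12,2]$ and satisfies $\varphi(t)^2+\varphi(2t)^2=1$ on $[\frac12,1]$. The nodes $\xi_{jk}$ satisfy \eqref{density}, and with the weights $0<w_{jk}\le C4^{-j}$ they form a quadrature that is exact up to degree $2(2^j-1)$. Such quadratures exist \cite{NPW}, and exactness gives \eqref{cov}.

\begin{theorem}\label{thm:finite}
Let $r\in\N$ and $\beta>0$.
\begin{enumerate}[\upshape(i)]
\item If $A_\ell\to0$ and \eqref{diffcond} holds, then the functions \eqref{needlets} satisfy \eqref{l2est}.
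\item There is a spectrum satisfying these hypotheses for which no multilevel expansion satisfies \eqref{l2est} with $r$ replaced by a real number $r'>r$.
\end{enumerate}
\end{theorem}

Each single term of \eqref{l2est} gives back \eqref{bdest}. Part (i) rests on a weighted Plancherel estimate of the kind familiar from multiplier theorems on the sphere \cite{BC}.

\begin{proof}
(i) We may assume that $j$ is large. Summing \eqref{diffcond} repeatedly from $\ell$ to $\infty$ gives the same bound for all orders below $r$. Thus $\abs{\mathsf D^lc_\ell}\le C2^{-(\alpha+l)j}$ for $l\le r$, and $c_\ell$ vanishes unless $\ell$ is comparable to $2^j$. By the three-term recurrence, multiplication of $K_j(t)$ by $1-t$ replaces $c_\ell$ by
\[
 (\mathsf Mc)_\ell=-\frac12(c_{\ell+1}-2c_\ell+c_{\ell-1})-\frac{c_{\ell+1}-c_{\ell-1}}{2(2\ell+1)} .
\]
Hence $\abs{\mathsf D^l(\mathsf M^mc)_\ell}\le C2^{-(\alpha+l+2m)j}$ for $l+2m\le r$. With $\tilde c=\mathsf M^{\lfloor r/2\rfloor}c$, orthogonality and summation by parts give
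\[
 4\pi\int_{\bbS^2}(1-s\cdot\xi)^rK_j(s\cdot\xi)^2\,d\xi=
 \begin{cases}\sum_\ell(2\ell+1)\tilde c_\ell^{\,2},&r\text{ even},\\ \sum_\ell(\ell+1)(\mathsf D\tilde c_\ell)^2,&r\text{ odd}.\end{cases}
\]
In both cases this is at most $C4^{-(\beta+r)j}$, and the same bound holds with $0$ in place of $r$. The polynomial $F(\xi)=(1+4^j(1-s\cdot\xi))^rK_j(s\cdot\xi)^2$ therefore satisfies $\norm F_{L_1}\le C4^{-\beta j}$.

As $F$ has degree $\mathcal O(2^j)$, it is reproduced by a kernel bounded by $C4^j(1+2^jd(\xi,\xi'))^{-3}$, see \cite{NPW}. With \eqref{density}, this yields $4^{-j}\sum_kF(\xi_{jk})\le C\norm F_{L_1}$, which implies \eqref{l2est}.

(ii) Suppose that a field has an expansion satisfying \eqref{l2est} with exponent $r'$. The operator $\chi_-(\psi_{jk}\otimes\psi_{jk})\chi_+$ has trace norm
\[
 \norm{\chi_-\psi_{jk}}_{L_2}\norm{\chi_+\psi_{jk}}_{L_2}\le C2^{-r'j}\norm{(1+2^jd(\cdot,\xi_{jk}))^{r'}\psi_{jk}}_{L_2}^2 .
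\]
Integrating \eqref{l2est}, we see that $\chi_-T\chi_+$ is within $C2^{-(2\beta+r')j}$, in trace norm, of an operator of rank at most $C4^j$. Consequently,
\begin{equation}\label{svdecay}
 \sigma_p(\chi_-T\chi_+)\le Cp^{-\alpha-r'/2}.
\end{equation}
Now let $A_\ell=(1+\ell)^{-2\alpha}\bigl(1+\frac12(-1)^\ell(1+\ell)^{-r}\bigr)$. This spectrum satisfies \eqref{diffcond}, since $\sqrt{A_\ell}=(1+\ell)^{-\alpha}+\mathcal O((1+\ell)^{-\alpha-r})$. We have $T=T_0+\frac12\mathcal AT_1$, where $\mathcal A$ is the antipodal reflection and $T_0,T_1$ have the spectra $(1+\ell)^{-2\alpha}$ and $(1+\ell)^{-2\alpha-r}$. By (i), $T_0$ satisfies \eqref{svdecay} for every $r'$. If $T$ satisfies it as well, then $\sigma_p(\chi_+T_1\chi_+)\le Cp^{-\alpha-r'/2}$.

On the other hand, the cap contains $p$ disjointly supported bump functions at scale $p^{-1/2}$, on whose span $\norm{\nabla f}^2\le Cp\norm f^2$. At least half of $\norm f^2$ then comes from degrees $\ell\le C\sqrt p$, so that $\langle T_1f,f\rangle\ge cp^{-\alpha-r/2}\norm f^2$. Hence $\sigma_p(\chi_+T_1\chi_+)\ge cp^{-\alpha-r/2}$, and $r'\le r$.
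\end{proof}

\section{Applications}\label{sec:appl}

The convergence rates in \cite{BD} for Hermite approximations of lognormal diffusion problems on $\bbS^2$ depend on the expansion through the bound
\[
 \sup_{s}\sum_{k=1}^{n_j}\abs{\psi_{jk}(s)}\le C2^{-\beta j},
\]
which is derived there for $r\ge3$. By the Cauchy--Schwarz inequality and \eqref{density}, it follows from \eqref{l2est} already for $r=2$. By \eqref{sumk}, it also holds for every $\omega$-localised expansion.

Consider next the evaluation of an $\omega$-localised series at a point $s$. If we keep only the $\mathcal O(J\varrho^n)$ terms with $j\le J$ and $2^jd(s,\xi_{jk})\le\varrho$, where $J,\varrho\ge1$, then by \eqref{sumk} the root mean square error is at most $C(2^{-\beta J}+e^{-\omega(\varrho)/2})$. For any $\delta>0$, accuracy $\varepsilon$ is thus reached with
\[
 \mathcal O\bigl(\abs{\log\varepsilon}^{n+1}(\log\abs{\log\varepsilon})^{1+\delta}\bigr)\qquad\text{and}\qquad
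 \mathcal O\bigl(\abs{\log\varepsilon}^{n}(\log\abs{\log\varepsilon})^{1+\delta}\bigr)
\]
terms for the expansions of Theorems \ref{thm:upper} and \ref{thm:markov}, respectively. The same truncation based on \eqref{bdest} with a fixed $r$ gives a negative power of $\varepsilon$. These counts do not include the cost of precomputing the functions $\psi_{jk}$.

\end{document}
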